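# Gapped Local Lindbladians whose Steady States Obey a Volume Law

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ground state of a gapped spin chain obeys an area law. It is shown that the corresponding statement for open systems is false. We construct nearest-neighbour Lindbladians, translation invariant apart from the two end sites, whose spectral gap is bounded below independently of the length of the chain. Their steady state is unique and can have full rank, yet its mutual information and distillable entanglement grow in proportion to the size of the region. The statement about mutual information already holds for classical Markov jump processes. For generators made up of local channels, we further show that the rate at which information is lost does obey an area law. This gives an area law, without logarithmic correction, for irreversible classical dynamics that satisfy a logarithmic Sobolev inequality.

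## 1. Introduction

Many-body systems in contact with an environment are commonly modelled by local Lindblad generators. Their steady states describe driven matter, traffic and transport, and they are the output of dissipative state preparation. To judge whether such a state can be stored and manipulated on a computer, one needs to know how strongly a region is correlated with its surroundings. An *area law* says that the correlation is bounded by the size of the boundary of the region.

For closed systems the relevant hypothesis is a spectral gap. Hastings (2007) proved an area law for gapped chains, and a recent preprint (OpenAI, 2026) treats the square lattice. For mixed states the appropriate measure is the mutual information, which obeys an area law in thermal equilibrium (Wolf et al., 2008). Brandão et al. (2015) posed the problem of finding the conditions under which it does so for general dissipative dynamics.

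The known sufficient conditions all ask for more than a gap. Kastoryano and Eisert (2013) assume reversibility and a logarithmic Sobolev inequality, and obtain a bound with a factor that grows with the system size. Brandão et al. (2015) assume mixing in logarithmic time, together with purity or frustration freeness, and obtain a logarithmic correction. Rosa-Ruiz et al. (2026) derive decay of mutual information from rapid mixing without detailed balance. The work of Firanko et al. (2024) is closest to ours. They prove that a gap implies an area law in one dimension, provided the generator satisfies detailed balance and some conditions on its local terms. As far as we know, it has not been settled whether a gap suffices without detailed balance.

A gap is known not to control the mixing time (Kastoryano et al., 2012; Mori and Shirai, 2020; Haga et al., 2021), but slow mixing alone does not make a steady state strongly correlated. Conversely, area laws are violated by some current-carrying states (Eisler and Zimborás, 2014; Gullans and Huse, 2019; Fraenkel and Goldstein, 2023) and some dissipatively stabilised states (Pocklington et al., 2022). These examples do not come with a gap that is independent of the system size.

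In this paper we show that a gap does not suffice, and that the violation can have the largest possible order. Our model emits entangled pairs whose halves travel at different speeds. That travelling pairs produce extensive entanglement is familiar from quantum quenches (Calabrese and Cardy, 2005). The point here is to sustain them in a unique steady state while keeping the whole spectrum, other than zero, away from the imaginary axis.

Section 2.1 fixes the notation and section 2.2 defines the model. The main results are in sections 3.1 and 3.2, which treat the gap and the volume law. Section 3.3 bounds the loss of information for a general class of generators and derives conditions that do imply an area law. Remaining questions are discussed in section 4, and the proofs are collected in the appendix.

## 2. Local generators and their steady states

### 2.1 Clock-driven Lindbladians

Let $V$ be a finite set of sites, each carrying the Hilbert space $\mathbb C^d$. We consider generators
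$$
\mathcal L=\sum_{e} r_e\,(Q_e-\mathrm{id}),\tag{1}
$$
where $r_e>0$ and $Q_e$ is a quantum channel acting on a set $S_e\subset V$. This is a Lindbladian whose jump operators are the Kraus operators of $Q_e$, multiplied by $\sqrt{r_e}$.

Attach to each $e$ an independent Poisson *clock* of rate $r_e$, and apply $Q_e$ whenever it rings. If $\Phi_t$ denotes the resulting random channel on $[0,t]$, then
$$
e^{t\mathcal L}=E\,\Phi_t .\tag{2}
$$
We call $\mathcal L$ *classical* if each $Q_e$ measures its sites in a fixed basis and then updates them by a stochastic matrix. It then describes a Markov jump process.

**Definition 2.1** *Spectral gap.*
The generator $\mathcal L$ has gap at least $\gamma$ if $0$ is a simple eigenvalue and all other eigenvalues have real part at most $-\gamma$. The unique state $\sigma$ with $\mathcal L\sigma=0$ is its *steady state*.

For a partition $V=A\cup B$, let $\partial$ be the set of clocks $e$ for which $S_e$ meets both $A$ and $B$. The von Neumann entropy is denoted by $S$ and the relative entropy by $D$, both with natural logarithms.

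**Definition 2.2** *Area law.*
A family of steady states obeys an area law if the mutual information
$$I(A:B)_\sigma=S(\sigma_A)+S(\sigma_B)-S(\sigma)$$
is at most a constant times $|\partial|$, uniformly in the system and in $A$.

For a nearest-neighbour chain and $A=\{1,\dots,m\}$, this means that $I(A:B)$ is bounded. In any state it is at most $2m\log d$, and growth proportional to $m$ is called a *volume law*.

**Example 1.** *An erasing front.*
In a chain of $n$ bits, reset the first bit to zero at rate one, and let every other bit copy its left neighbour at rate one. All bits are zero once the clocks $1,\dots,n$ have rung in this order, and the gap equals one. Mixing takes a time of order $n$, but the steady state is a product state.

### 2.2 The conveyor

One might try to improve on Example 1 by letting the front lay down distant Bell pairs and then come to rest. This fails. Suppose that every $Q_e$ fixes a state containing a Bell pair, and that no $S_e$ contains both of its qubits. A rotation of one qubit has the same effect as a suitable rotation of the other, so every $Q_e$ also fixes the rotated state. The steady state is then not unique. We therefore replace the pairs continually.

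Each site $j=1,\dots,n$, where $n\ge2$, consists of a *fast cell* $(+,j)$ and a *slow cell* $(-,j)$. A cell is either empty or occupied by a particle that carries one qubit. Its Hilbert space is $\mathbb C\oplus\mathbb C^2$, so $d=9$. The cells with the same sign form a *lane*. Put
$$
v_+=1,\qquad v_-=\tfrac12,\qquad a=\tfrac1{300}.
$$

**Definition 2.3** *Conveyor.*
Let $\omega$ be a state of two qubits. The conveyor is the generator (1) with the following clocks, indexed by $z\in\{-n,\dots,n\}$.

* Clock $0$ has rate $a$. It measures the occupations of the two cells of site $1$. If both are empty, it fills them with two particles whose qubits are in the state $\omega$.
* Clock $\pm j$, for $1\le j<n$, has rate $v_\pm$. It measures the occupations of $(\pm,j)$ and $(\pm,j+1)$. If the first is occupied and the second is empty, it swaps the two cells.
* Clock $\pm n$ has rate $v_\pm$. It resets the cell $(\pm,n)$ to empty.

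Thus the generator consists of one two-site term, repeated on every bond, and a one-site term at each end. None of these terms depends on $n$. The qubits are never measured on their way.

The occupation numbers $\eta=(\eta_{\pm,j})$ form a Markov chain. It consists of two totally asymmetric exclusion processes with a common source. After reflecting one lane and exchanging its particles and holes, it becomes a single exclusion process with a slow bond, as in Janowsky and Lebowitz (1992).

**Example 2.** *Three sources.*
We will use the following choices of $\omega$:

* a Bell state $\omega_1$;
* its noisy version $\omega_2=\frac9{10}\omega_1+\frac1{30}(\mathbf 1-\omega_1)$, which has full rank;
* the diagonal state $\omega_3$ of two uniform bits that agree with probability $\frac9{10}$.

With $\omega_3$ the dynamics preserves diagonal states and acts on them as a classical jump process.

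## 3. Gaps and area laws

We first show that the conveyor is gapped, and then examine its steady state.

### 3.1 Relaxation of the conveyor

**Theorem 3.1** *Uniform gap.*
For all $n\ge 2$ and all $\omega$, the conveyor has gap at least $1/1800$. Its steady state $\sigma$ has full rank whenever $\omega$ has, and for every state $\rho$
$$
\|e^{t\mathcal L}\rho-\sigma\|_1\le 6(2n+1)\,256^{\,n}\,e^{-t/1800}.\tag{3}
$$

The proof is given in Appendix A.2. It shows that $\Phi_t$ forgets its input completely, except on an event whose probability decays at a rate independent of $n$. The prefactor in (3) is exponential in $n$, which has no effect on the spectrum. No attempt has been made to optimise the constants.

For a single open exclusion process at low density, a positive gap was found by Bethe ansatz (de Gier and Essler, 2005). We use instead a variational formula of the kind in Seppäläinen (1999). The idea that optimal paths meet because they are attracted to a slow clock appears in the mixing time bounds of Elboim and Schmid (2022).

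### 3.2 The volume law

**Theorem 3.2** *Local extraction of pairs.*
There is an absolute constant $m_0$ with the following property. Let $m_0\le m\le n/2$, $A=\{1,\dots,m\}$, $B=\{m+1,\dots,n\}$ and $k=\lfloor m/600\rfloor$. Then there are channels on $A$ and on $B$, each returning $k$ qubits and a classical flag, such that when they are applied to $\sigma$

1. both flags equal $1$ with probability $p\ge 4/5$;
2. given this event, the returned qubits are exactly in the state $\omega^{\otimes k}$, with one qubit of each pair on either side.

No communication between $A$ and $B$ is needed. To state the consequences, let $I_\omega$ be the mutual information of $\omega$, and write $E_D$ for distillable entanglement. The *operator Schmidt rank* of $X$ is the least $\chi$ such that $X=\sum_{i\le\chi}X_i^A\otimes X_i^B$. It is a lower bound on the bond dimension of any matrix product representation of $X$.

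**Corollary 3.3** *Failure of the area law.*
In the situation of Theorem 3.2:

(i) $I(A:B)_\sigma\ge\frac45\,k\,I_\omega$;

(ii) $E_D(\sigma)\ge\frac45\,k\,E_D(\omega)$, for the partition into $A$ and $B$;

(iii) if $\omega$ is a Bell state, every operator $X$ with $\|X-\sigma\|_1\le\frac25$ has operator Schmidt rank at least $2^{k-1}$.

Both results are proved in Appendix A.3.

**Example 2 ctd.** *Three sources.*
With $\omega_1$, the steady state has no matrix product approximation of subexponential bond dimension. With $\omega_2$, the hashing protocol of Bennett et al. (1996) gives $E_D(\omega_2)>0.37$ ebits. Hence a gapped generator with a unique steady state of full rank can have extensive distillable entanglement. In particular, detailed balance cannot be dropped from the theorem of Firanko et al. (2024). With $\omega_3$, we obtain an irreducible classical jump process with a uniform gap and extensive mutual information.

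### 3.3 Loss of information and implications

The conveyor holds much information because it loses information slowly: only the two exit clocks discard qubits. We now show that a bound on this loss is a general property of steady states.

**Assumption 3.4** *Bounded interactions.*
In (1), all rates equal one and $|S_e|\le\kappa$. Each $S_e$ meets at most $\nu$ of the sets $S_f$, itself included.

The condition on the rates is a normalisation. Bounded rates can be made equal by mixing the $Q_e$ with the identity and rescaling time.

Write $\mathcal L=\mathcal L_A+\mathcal L_B+\mathcal L_\partial$, according to whether $S_e$ lies in $A$, lies in $B$ or meets both. For a steady state $\sigma$ of full rank, define the *loss rate*
$$
\ell_A=-\frac{d}{dt}\Big|_{t=0}I(A:B)_{e^{t\mathcal L_A}\sigma},
$$
and define $\ell_B$ likewise. Both are non-negative by data processing.

**Theorem 3.5** *Area law for the loss of information.*
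Under Assumption 3.4, every steady state of full rank satisfies
$$
\ell_A+\ell_B\le C\,|\partial|,\qquad C=2\kappa\log d+\nu+1 .
$$

Neither a gap nor detailed balance is assumed. The underlying balance argument goes back to Holley (1971), and Horowitz and Esposito (2014) use it for information flows between subsystems. The additional step here is a bound on $D(Q_e\sigma\|\sigma)$ that does not depend on the size of the system. The proof is given in Appendix A.4.

An area law follows whenever a large mutual information forces a large loss rate. For a classical generator with a strictly positive stationary distribution $\pi$, put
$$
\mathcal E(f)=\tfrac12\sum_e\sum_{x,y}\pi(x)Q_e(x,y)\,\big(f(x)-f(y)\big)^2 .
$$
A *logarithmic Sobolev inequality* with constant $\beta>0$ states that $\beta\,\mathrm{Ent}_\pi(f^2)\le\mathcal E(f)$ for all $f$. Here $\mathrm{Ent}_\pi(g)=\pi(g\log g)-\pi(g)\log\pi(g)$ (cf. Diaconis and Saloff-Coste, 1996).

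**Theorem 3.6** *Sufficient conditions for an area law.*
Let Assumption 3.4 hold and let the steady state have full rank.

(i) Suppose that $e^{t\mathcal L_A}$ multiplies the mutual information between $A$ and $B$ by at most $e^{-\lambda t}$, for every state and all $t\ge0$. Then $I(A:B)_\sigma\le C|\partial|/\lambda$.

(ii) Suppose that $\mathcal L$ is classical and satisfies a logarithmic Sobolev inequality with constant $\beta$. Then, for every $A$,
$$
I(A:B)_\pi\le\frac{C+2}{2\beta}\,|\partial| .
$$

The proof is given in Appendix A.5. Part (ii) holds on any interaction graph. It needs neither reversibility nor frustration freeness, and it has no logarithmic factor.

**Example 2 ctd.** *Three sources.*
For $\omega_3$, Corollary 3.3 and Theorem 3.6(ii) show that the logarithmic Sobolev constant is $O(1/n)$, although the gap is bounded below.

### 3.4 Extensions

The volume law persists in any dimension $\Delta$. In the box $\{1,\dots,n\}^\Delta$, run independent conveyors along all lines in the first coordinate direction. The eigenvalues of the new generator are sums of eigenvalues of the conveyor, so the gap is unchanged. The steady state is a tensor power of $\sigma$. Hence a slab of width $m$ adjacent to the sources, with $m_0\le m\le n/2$, has mutual information proportional to its volume $mn^{\Delta-1}$.

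The gap does not depend on any fine tuning of the hopping rates. The proof of Theorem 3.1 uses only that all clocks other than the source have rate at least $\frac12$. These rates may therefore vary from bond to bond.

## 4. Discussion and conclusions

For a Hamiltonian, the gap governs both the asymptotic decay of excitations and the spatial structure of the ground state. For an irreversible generator the two are separated. The conveyor eventually relaxes at a rate that is independent of its length, but information remains in it for a time proportional to that length. Theorem 3.5 limits the rate at which information is lost, and the gap places no limit on how much is in transit. For steady states, the spectrum alone can therefore justify neither an area law nor a matrix product ansatz.

The example does not contradict the conjecture of Brandão et al. (2015) that rapid mixing implies an area law, since its mixing time is of order $n$.

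Several questions are left open. We do not know whether a Poincaré inequality, which is stronger than a gap and weaker than a logarithmic Sobolev inequality, implies an area law for irreversible chains. Our steady states are mixed, so the case of a pure steady state is not decided. We also do not claim that the volume law survives noise on the travelling qubits. Finally, Theorem 3.6(ii) is a classical result, and does not remove the size-dependent factor from the quantum bound of Kastoryano and Eisert (2013).

## A. Appendix

We begin with some properties of the occupation process, which are then used to prove Theorem 3.1.

### A.1 Properties of the height function

Call $z,z'\in\{-n,\dots,n\}$ neighbours if $|z-z'|=1$. Given an initial configuration $\eta$, define heights by $H_0=0$ and
$$
H_{\pm j}-H_{\pm(j-1)}=1-2\eta_{\pm,j},\qquad j=1,\dots,n.\tag{4}
$$
Increase $H_z$ by $2$ whenever clock $z$ injects, moves or removes particles. This preserves (4). Such a move is possible exactly when all neighbours of $z$ have height $H_z+1$. Hence every ring of clock $z$, successful or not, performs the update
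$$
H_z\leftarrow 1+\min\{H_{z'}:\ z'\text{ a neighbour of }z\}.\tag{5}
$$
By (4), any two heights at a given time differ by at most $2n$.

Fix $s>0$ and a realisation of the clocks on $[0,s]$. A *path from $z$* starts at $z$ at time $s$ and runs backwards to time $0$. It jumps to a neighbour exactly when it meets a ring of the clock at its current position. For a path $g$, let $J(g)$ be its number of jumps, $T(g)$ the time it spends away from position $0$, and $g(0)$ its position at time $0$.

Induction over the rings, using (5), gives
$$
H_z(s)=\min_{g\text{ from }z}\big\{H_{g(0)}(0)+J(g)\big\}.\tag{6}
$$
The set of paths does not depend on the initial configuration. A path that attains the minimum in (6) is called *optimal*.

**Proposition A.1** *First moments.*
For every $z$,
$$
E\sum_{g\text{ from }z}4^{-J(g)}\le e^{-as/2},\qquad
E\sum_{g\text{ from }z}4^{-J(g)}e^{T(g)/4}\le1 .
$$

**Proof:**
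Let $u_z(s)=E\sum_g4^{-J(g)}e^{\theta T(g)}$. This is finite, because each jump has at most two continuations. Let $r_z$ be the rate of clock $z$. Conditioning on the first ring met in backward time gives $u_z(0)=1$ and
$$
u_z'=\big(\theta\,\mathbf 1\{z\ne0\}-r_z\big)u_z+\frac{r_z}4\sum_{|z'-z|=1}u_{z'} .
$$
The matrix of this linear system has non-negative off-diagonal entries. Hence $u_z(s)\le e^{cs}$, where $c$ is its largest row sum. Row $z$ has sum at most $\theta\mathbf 1\{z\ne0\}-r_z/2$. For $\theta=0$ we get $c\le-a/2$. For $\theta=\frac14$ we get $c\le0$, since $r_z\ge\frac12$ for $z\neq0$. □

**Proposition A.2** *Flushing and coalescence.*
There are events $F$ and $G$, determined by the clocks on $[0,s]$ and each of probability at least $1-(2n+1)256^{\,n}e^{-as/2}$, with the following properties.

(i) On $F$, every clock makes at least $n$ successful moves, whatever the initial configuration.

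(ii) On $G$, the configuration at time $s$ is the same for all initial configurations.

**Proof:**
(i) Let $F$ be the event that every path, from every $z$, has at least $4n$ jumps. Markov's inequality and Proposition A.1 give
$$P(F^c)\le(2n+1)4^{4n}e^{-as/2}.$$
On $F$, formula (6) yields $H_z(s)-H_z(0)\ge4n-2n$. This corresponds to at least $n$ moves.

(ii) Let $N$ be the number of rings of clock $0$. Let $G$ be the event that every path with $J\le3n+2N$ has $T<s/2$. Put $Z=\sum_z\sum_{g\text{ from }z}4^{-J(g)}e^{T(g)/4}$, so that $EZ\le2n+1$.

On $G^c$ we have $Z\ge64^{-n}16^{-N}e^{s/8}$. Since $E\,16^N=e^{15as}$, the Cauchy–Schwarz inequality gives
$$
P(G^c)\le E\big(Z\,64^n16^Ne^{-s/8}\big)^{1/2}
\le(2n+1)^{1/2}\,8^n\exp\Big(\frac{15as}2-\frac s{16}\Big).
$$
The exponent equals $-3s/80$, so this is smaller than the stated bound.

Consider a path that jumps towards $0$ whenever it is away from $0$. It makes at most $n$ jumps before reaching $0$, and thereafter at most two for each ring of clock $0$. Comparing with this path in (6) shows that every optimal path has $J\le(n+2N)+2n$. On $G$, every optimal path therefore spends more than half of the time at $0$. This holds for all starting points and all initial configurations simultaneously.

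Now let $H$ and $H'$ be the heights arising from two initial configurations. Take an optimal path from $z$ for $H$ and an optimal path from $z'$ for $H'$. On $G$, both are at $0$ at some common time at which no clock rings. Exchange their portions before this time. The results are again paths from $z$ and from $z'$, with the same total number of jumps. By (6),
$$
H'_z(s)+H_{z'}(s)\le H_z(s)+H'_{z'}(s).
$$
Interchanging $z$ and $z'$ gives the reverse inequality. Thus $H_z(s)-H'_z(s)$ does not depend on $z$, and by (4) the two configurations agree. □

### A.2 Proof of Theorem 3.1

The Hilbert space is the orthogonal sum of *sectors*, one for each configuration $\eta$. A channel $Q_z$ maps states in the sector $\eta$ to states in the sector of the updated configuration. It destroys all coherence between different occupations of the cells on which it acts. No later channel restores such coherence.

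Divide $[0,t]$ into three intervals of length $s=t/3$. Let $R$ be the event that $F$ holds for the first interval, $G$ for the second and $F$ for the third. By Proposition A.2,
$$
P(R^c)\le3(2n+1)256^{\,n}e^{-t/1800}=:\varepsilon(t).
$$

Fix a realisation in $R$ and an arbitrary input state.

* During the first interval every clock rings. The state is then a mixture of states lying in single sectors.
* After the second interval all of these lie in one sector, which is determined by the clocks alone.
* During the third interval at least $n$ particles leave each lane. Particles do not overtake, so all qubits present at time $2s$ are discarded.

The qubits that remain at time $t$ were created after time $2s$ and have not interacted with the discarded ones. Their state depends only on the clocks. Hence, on $R$, the output of $\Phi_t$ is the same for all input states, and $\Phi_tX=0$ for every traceless $X$.

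Channels do not increase the trace norm, so (2) gives
$$
\|e^{t\mathcal L}X\|_1\le\varepsilon(t)\|X\|_1\qquad\text{whenever }\operatorname{tr}X=0 .\tag{7}
$$
The traceless operators form a subspace of codimension one that contains the range of $\mathcal L$. Applying (7) to an eigenvector in this subspace and letting $t\to\infty$ shows that its eigenvalue has real part at most $-1/1800$. The one remaining eigenvalue is $0$. This proves the bound on the gap, and (3) is (7) with $X=\rho-\sigma$.

It remains to identify $\sigma$. Let $N_\pm$ be the numbers of particles in the two lanes. Within each lane, give the particles *ranks* $1,2,\dots$, starting nearest to the source. Define a state $\sigma_\eta$ in the sector $\eta$ as the following tensor product.

* For $i\le\min(N_+,N_-)$, the two qubits of rank $i$ are in the state $\omega$.
* Every other qubit is in the marginal of $\omega$ that belongs to its lane.

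A hop preserves the ranks. An injection raises all ranks by one and adds a pair of rank one. An exit traces out the qubit of highest rank in one lane. In each case $Q_z\sigma_\eta=\sigma_{\eta'}$, where $\eta'$ is the updated configuration. Therefore
$$
\sigma=\sum_\eta\pi(\eta)\,\sigma_\eta ,\tag{8}
$$
where $\pi$ is the stationary distribution of the occupation process.

This process is irreducible. The empty configuration can be reached from any other. To reach $\eta$ from the empty configuration, inject $\max(N_+,N_-)$ pairs, in decreasing order of their intended rank. After each injection, move the two particles to the positions of that rank in $\eta$, or out of the chain if there is no such position. Thus $\pi>0$, and (8) has full rank if $\omega$ has. □

### A.3 Proofs of Theorem 3.2 and Corollary 3.3

Let $N_\pm^A$ and $N_\pm^B$ count the particles of each lane in $A$ and in $B$. Consider the event
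$$
W=\{N_-^A\ge N_+^A+k\}\cap\{N_+^B\ge k\}.
$$

The channel on $A$ measures the occupations in $A$. If the first condition holds, it returns flag $1$ and the slow qubits of ranks $N_+^A+1,\dots,N_+^A+k$. The channel on $B$ measures the occupations in $B$. If the second condition holds, it returns flag $1$ and the $k$ fast qubits nearest to $A$. Otherwise each channel returns flag $0$ and a fixed state.

On $W$ the selected qubits have the same ranks in both lanes. By (8) they are in the state $\omega^{\otimes k}$. So it suffices to prove $\pi(W)\ge\frac45$. Below, $o(1)$ refers to $m\to\infty$ and is uniform in $n\ge2m$.

*Density.* Compare lane $\pm$ with an exclusion process that has the same hopping clocks. Let its first cell be filled at every ring of clock $0$, and let its exit clock be a thinning of clock $\pm n$ to rate $v_\pm-a$. The product of Bernoulli distributions with parameter $a/v_\pm$ is stationary for this process (Liggett, 1999, Part III).

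A hop replaces two adjacent occupations $(x,y)$ by $(\min(x,y),\max(x,y))$, which is a monotone map. The comparison process has more injections and fewer exits. Hence it dominates our lane at all times if it does so initially. Start our lanes empty and the comparison processes in equilibrium, and let time tend to infinity. It follows that, under $\pi$, lane $\pm$ is stochastically dominated by the Bernoulli product with parameter $a/v_\pm$. In particular,
$$
\pi(N_+^A\le1.1\,am)=1-o(1),\qquad
\pi(\text{site 1 is not empty})\le a+2a=\tfrac1{100}.\tag{9}
$$

*Injections.* Run the stationary process on $[0,\tau]$ with $\tau=1.8\,m$, and let $K$ be the number of pairs injected. With probability $1-o(1)$, clock $0$ rings at least $1.78\,am$ times. By (9), the expected number of unsuccessful rings is at most $0.018\,am$. By Markov's inequality their number exceeds $0.18\,am$ with probability at most $0.1$. Thus $K\ge1.6\,am$ with probability at least $0.9-o(1)$.

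*Travel times.* A slow particle injected after time $0$ can leave $A$ only after the clocks $-1,\dots,-m$ have rung in this order. The earliest time at which this happens is a sum of $m$ independent exponential variables of mean $2$. Similarly, a fast particle injected after time $0$ cannot leave the chain before a sum of $n\ge2m$ independent exponential variables of mean $1$. Both sums exceed $\tau$ with probability $1-o(1)$. In that case, at time $\tau$,
$$
N_-^A\ge K,\qquad N_+^A+N_+^B\ge K .
$$

The configuration at time $\tau$ has law $\pi$. With probability at least $0.9-o(1)$, all of the above events occur. Then $K-N_+^A\ge0.5\,am\ge k$, so that $W$ holds. Choosing $m_0$ large enough proves Theorem 3.2. □

We turn to Corollary 3.3.

(i) By data processing and the chain rule, $I(A:B)_\sigma$ is at least the mutual information of the returned qubits conditional on both flags. This is at least $p\,k\,I_\omega$.

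(ii) Given many copies of $\sigma$, the two parties apply their channels and compare flags. They obtain asymptotically $pk$ copies of $\omega$ per copy of $\sigma$, and distil these.

(iii) Take $\omega$ to be the projection on $(|00\rangle+|11\rangle)/\sqrt2$; the other Bell states differ from it by a local unitary. For $x\in\{0,1\}^k$, let $E_x$ be the positive operator on $A$ that corresponds to flag $1$ followed by outcome $x$ of a measurement in the standard basis. Define $E'_y$ on $B$ likewise, and put
$$M_X(x,y)=\operatorname{tr}\big(X\,(E_x\otimes E'_y)\big).$$
If $X$ has operator Schmidt rank $\chi$, then the matrix $M_X$ has rank at most $\chi$. Also $M_\sigma=p\,2^{-k}\mathbf 1$.

Let $\Pi$ be the orthogonal projection on the kernel of $M_X$. Since $\sum_{x,y}E_x\otimes E'_y\le\mathbf 1$,
$$
p\,(1-\chi2^{-k})\le\operatorname{tr}\big((M_\sigma-M_X)\Pi\big)
\le\sum_{x,y}|M_\sigma(x,y)-M_X(x,y)|\le\|\sigma-X\|_1\le\tfrac25 .
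$$
As $p\ge\frac45$, we obtain $\chi\ge2^{k-1}$. □

### A.4 Proof of Theorem 3.5

We use the integral formula of Frenkel (2023), in the form given by Hirche and Tomamichel (2024). For states $\rho$ and $\sigma$,
$$
D(\rho\|\sigma)=\int_1^\infty\Big(\frac{\operatorname{tr}(\rho-u\sigma)_+}{u}
+\frac{\operatorname{tr}(\sigma-u\rho)_+}{u^2}\Big)\,du ,\tag{10}
$$
where $X_+$ is the positive part of $X$.

**Proposition A.3** *Effect of a single ring.*
Under Assumption 3.4, every steady state satisfies $D(Q_e\sigma\|\sigma)\le\nu+1$ for all $e$.

**Proof:**
Call a clock $f$ *near* if $S_f$ meets $S_e$, and let $\nu'\le\nu$ be the number of near clocks. Let $\mathcal L'$ be the part of $\mathcal L$ that belongs to the other clocks. The channels of these other clocks commute with $Q_e$. For $s>0$ put $\sigma'=e^{s\mathcal L'}\sigma$.

We split $\sigma=E\,\Phi_s\sigma$ in two ways. With probability $e^{-\nu's}$ no near clock rings, and the conditional mean of $\Phi_s\sigma$ is then $\sigma'$. With probability $se^{-\nu's}$ the only ring of a near clock is a single ring of $e$, and the conditional mean is then $Q_e\sigma'$. Hence, for some state $\sigma''$,
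$$
\sigma=e^{-\nu's}\sigma'+(1-e^{-\nu's})\sigma'',\qquad
\sigma\ge s\,e^{-\nu's}Q_e\sigma' .
$$
Applying $Q_e$ to the first relation and inserting the second gives
$$
Q_e\sigma\le s^{-1}\sigma+(1-e^{-\nu's})\,Q_e\sigma'' .
$$
With $u=1/s$, this implies $\operatorname{tr}(Q_e\sigma-u\sigma)_+\le\nu/u$. The second trace in (10) is at most one, and integration proves the claim. □

Now let
$$Y=\log\sigma-\log\sigma_A\otimes\mathbf 1-\mathbf 1\otimes\log\sigma_B .$$
The derivative of the mutual information at $\sigma$, in a traceless Hermitian direction $X$, is $\operatorname{tr}(XY)$. Since $\mathcal L\sigma=0$,
$$
\ell_A+\ell_B=\operatorname{tr}\big((\mathcal L_\partial\sigma)Y\big)
=\sum_{e\in\partial}\operatorname{tr}\big((Q_e\sigma-\sigma)Y\big).
$$
Fix $e\in\partial$ and put $\rho=Q_e\sigma$. Expanding the definitions, the corresponding summand equals
$$
I(A:B)_\rho-I(A:B)_\sigma+D(\rho_A\|\sigma_A)+D(\rho_B\|\sigma_B)-D(\rho\|\sigma).
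$$
By data processing, the last three terms add up to at most $D(\rho\|\sigma)$. This is at most $\nu+1$ by Proposition A.3.

The states $\rho$ and $\sigma$ have the same marginal outside $S_e$. Discarding one site lowers the mutual information by at most $2\log d$. Therefore
$$
I(A:B)_\rho\le I(A\setminus S_e:B\setminus S_e)_\sigma+2\kappa\log d\le I(A:B)_\sigma+2\kappa\log d .
$$
Each summand is thus at most $C$. □

### A.5 Proof of Theorem 3.6

(i) Differentiating the hypothesis at $t=0$ gives $\ell_A\ge\lambda I(A:B)_\sigma$. The claim follows from Theorem 3.5.

(ii) Write $\pi(b\mid x_A)$ for the conditional probability of the configuration $b$ on $B$, given $x_A$ on $A$. For each $b$ define
$$f_b(x)=\big(\pi(b\mid x_A)/\pi_B(b)\big)^{1/2}.$$
Then $\pi(f_b^2)=1$ and $\sum_b\pi_B(b)\,\mathrm{Ent}_\pi(f_b^2)=I(A:B)_\pi$. Averaging the logarithmic Sobolev inequality over $b$ gives
$$
\beta\,I(A:B)_\pi\le\tfrac12\sum_e\sum_{x,y}\pi(x)Q_e(x,y)\,h(x_A,y_A),\tag{11}
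$$
where
$$
h(x_A,y_A)=\sum_b\Big(\sqrt{\pi(b\mid x_A)}-\sqrt{\pi(b\mid y_A)}\Big)^2 .
$$
This squared Hellinger distance is at most $2$. It is also at most the relative entropy $D\big(\pi(\cdot\mid x_A)\,\|\,\pi(\cdot\mid y_A)\big)$.

Clocks inside $B$ contribute nothing to (11), and each clock in $\partial$ contributes at most one. A clock inside $A$ neither reads nor changes $x_B$. Since $Y(x)=\log\pi(x_B\mid x_A)-\log\pi_B(x_B)$, summation over $x_B$ shows that
$$
\ell_A=\sum_{e:\,S_e\subset A}\ \sum_{x_A,y_A}\pi_A(x_A)\,Q_e(x_A,y_A)\,
D\big(\pi(\cdot\mid x_A)\,\|\,\pi(\cdot\mid y_A)\big).
$$
So the clocks inside $A$ contribute at most $\ell_A/2$ to (11). By Theorem 3.5,
$$\beta I(A:B)_\pi\le\ell_A/2+|\partial|\le(C/2+1)\,|\partial| .$$
□
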